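\documentclass[oneside,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmmain}{Theorem~\ref{thm:Main}}
\newtheorem*{corconj}{Corollary~\ref{cor:Conjecture}}
\newtheorem*{thmlimit}{Theorem~\ref{thm:LimitSets}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hyp}{\mathbb{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\renewcommand{\bar}{\overline}
\renewcommand{\hat}{\widehat}
\renewcommand{\tilde}{\widetilde}
\renewcommand{\emptyset}{\varnothing}
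\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Planar boundaries and $3$--manifold pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the relatively hyperbolic pairs $(G,\cP)$ whose Bowditch boundary is connected, planar, and without cut points. Up to finite index, $G$ is the fundamental group of a compact hyperbolizable $3$--manifold, and the peripheral subgroups come from disjoint subsurfaces of its boundary. Equivalently, the boundary action virtually extends to a convergence action on $S^2$. No hypothesis on ends or torsion is needed. This strengthens a theorem of Hruska--Walsh on the peripheral subgroups and proves their conjecture that $G$ is virtually Kleinian. Allowing cut points and disconnected boundaries, we also characterize the boundary actions that are virtually conjugate to those of geometrically finite Kleinian groups.
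\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A geometrically finite Kleinian group is hyperbolic relative to its maximal parabolic subgroups, and its Bowditch boundary is its limit set in $S^2$. One obtains further planar boundaries by enlarging the peripheral structure with the fundamental groups of subsurfaces of the conformal boundary. In this article we ask whether, up to finite index, every planar Bowditch boundary arises in this way.

Hruska--Walsh showed that cut points are an obstruction \cite[\S 4]{HWa}. In the positive direction, suppose that $G$ is one ended and that $\partial(G,\cP)$ is planar without cut points. They proved that each $P\in\cP$ is virtually a surface group \cite[Thm.~8.1]{HWa}, and that the action extends to $S^2$ if the pair is rigid \cite[Thm.~8.7]{HWa}. They conjectured that $G$ is virtually Kleinian \cite[Conj.~1.1]{HWa}.

We show that their surfaces sit disjointly in the boundary of a single $3$--manifold, and that neither one-endedness nor rigidity is needed. Let $Y$ be a compact, connected, orientable, irreducible $3$--manifold, and let $F\subseteq\partial Y$ be a compact subsurface with $\pi_1$--injective components. A group pair $(H,\cQ)$ is \emph{realized} by $(Y,F)$ if $H=\pi_1(Y)$ and taking stabilizers gives a bijection from the components of the preimage of $F$ in the universal cover onto $\cQ$. If the interior of $Y$ also has a complete hyperbolic metric, we call $(H,\cQ)$ a \emph{hyperbolic $3$--manifold pair}. For $H$ of finite index in $G$, let $\cP_H=\{H\cap P : P\in\cP\}$.

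\begin{thmmain}
Let $(G,\cP)$ be a nonelementary relatively hyperbolic pair whose boundary $M$ is connected and has no cut points. The following are equivalent.
\begin{enumerate}
\item $M$ embeds in $S^2$.
\item For some finite-index $H\le G$, the pair $(H,\cP_H)$ is a hyperbolic $3$--manifold pair.
\item For some finite-index $H\le G$ and some embedding of $M$ in $S^2$, the action of $H$ extends to a convergence action on $S^2$ with limit set $M$.
\end{enumerate}
\end{thmmain}

\begin{corconj}
If $\partial(G,\cP)$ is a nondegenerate planar continuum without cut points, then $G$ is virtually a geometrically finite Kleinian group, and each $P\in\cP$ is virtually the fundamental group of a compact surface.
\end{corconj}

The passage to finite index cannot be avoided \cite{KK,HST}. The corollary contains both the Hruska--Walsh conjecture and their theorem on peripheral subgroups. We also determine exactly when the boundary action itself is virtually Kleinian, with no connectivity hypothesis.

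\begin{thmlimit}
Let $(G,\cP)$ be a nonelementary relatively hyperbolic pair with boundary $M$. Some finite-index subgroup of $G$ is a geometrically finite Kleinian group with limit set equivariantly homeomorphic to $M$ if and only if the following hold.
\begin{enumerate}
\item $M$ embeds in $S^2$.
\item Each $P\in\cP$ is virtually $\Z$ or virtually $\Z^2$.
\item If $p$ is a cut point of a component $M'$ of $M$, then the stabilizers in $\Stab(p)$ of the components of $M'\setminus\{p\}$ are two ended and pairwise commensurable.
\end{enumerate}
\end{thmlimit}

We do not treat cut points with more general stabilizers. Any finitely generated group with an element of infinite order can stabilize a cut point of a planar boundary \cite[Prop.~4.2]{HWa}.

The closest earlier result is in a sequel by Hruska--Walsh. Extending work of Ha\"{\i}ssinsky \cite{Hai}, they prove their conjecture when $M$ contains no Sierpi\'nski carpet and $G$ virtually has no $2$--torsion \cite[Thm.~1.1]{HWb}. The Relative Cannon Conjecture can replace their carpet hypothesis. Using Groves--Manning--Sisto \cite{GMS}, they show that for torsion-free groups this conjecture is equivalent to Cannon's, which has since been proved by OpenAI \cite{OAI}.

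Three difficulties remain after these results. The first is torsion. A cusp group containing a rotation of order at least three has no invariant slope, so Dehn filling does not reduce the problem to Cannon's conjecture. We therefore uniformize geometrically finite actions on $S^2$ directly, in Theorem~\ref{thm:Sphere}. This is the finitely generated, geometrically finite case of a conjecture of Martin--Skora \cite{MS}; compare \cite[Thm.~1.2]{HWb}. We do not quote the theorem of \cite{OAI}, but we share its strategy: unbounded modulus produces a limit object controlled by a finite measure, and two successive magnifications contradict planarity. In our version the limit is a random continuum, a single selection argument replaces the two growth cases of \cite{OAI}, and cusps and an ordinary set are allowed.

The second difficulty is that $M$ may have inseparable parabolic cut pairs when $G$ is not one ended \cite[Prop.~4.4]{HWa}; see Srivastava \cite{Sri} for a study of such boundaries. Peripheral subgroups then need not be elliptic in the cut pair tree. The third is that an abstract Kleinian structure on $G$ does not record $\cP$. We handle these together. Each piece of the tree acts on a sphere in which the adjacent cut pairs are joined by disjoint arcs. These arcs prescribe how to glue both the $3$--manifolds and the peripheral surfaces.

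Section~\ref{sec:Prelim} recalls background. Sections~\ref{sec:Sphere}--\ref{sec:Modulus} prove the uniformization theorem. Section~\ref{sec:Torsos} constructs the actions of the pieces on spheres. The two theorems above are proved in Sections~\ref{sec:Gluing} and~\ref{sec:CutPoints}.

\section{Preliminaries}
\label{sec:Prelim}

Our terminology for convergence groups and relatively hyperbolic pairs is that of \cite[\S 2]{HWa}. Actions need not be faithful. If a sequence of distinct elements converges to the constant $a$ locally uniformly off $b$, it \emph{collapses}, with \emph{attracting point} $a$ and \emph{repelling point} $b$. The attracting points form the limit set $\Lambda$, whose complement is the ordinary set $\Omega$. A convergence action is \emph{geometrically finite} if it is elementary or geometrically finite on $\Lambda$. A family of sets is \emph{null} if, for each $\delta>0$, only finitely many members have diameter greater than $\delta$.

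We use the following standard facts \cite{Tuk94,Tuk98,Bow}. A point stabilizer has at most two limit points. The stabilizer of a pair of points is finite or two ended, and in the second case both points are conical. Parabolic points are not conical. A geometrically finite action has finitely many orbits of parabolic points and is cocompact on distinct pairs in $\Lambda$. If $G$ is finitely generated, then peripheral and loxodromic subgroups are finitely generated and undistorted \cite{Osi06}, and undistorted subgroups are relatively quasiconvex \cite[Thm.~1.5]{Hru}.

For finitely generated $G$, let $X$ be the cusped graph of \cite{GM}, with base vertex $o$ and edges of length $\log 2$. It is proper and hyperbolic, with boundary $\Lambda$. Let $\Pi_0$ be a set of orbit representatives of parabolic points. Every point of $X$ is uniformly close to $Go$ or to a translate of a ray $[o,p)$ with $p\in\Pi_0$. For $h\in P=\Stab(p)$ we have
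\begin{equation}
\label{eq:Horoball}
d_X(o,ho)=2\log\bigl(1+|h|_P\bigr)+O(1).
\end{equation}

\begin{thm}[{\cite[Thm.~3.1]{HWa}}]
\label{thm:Surface}
A proper action by homeomorphisms on a connected surface preserves a complete metric of constant curvature.
\end{thm}

\begin{thm}[Thurston; see \cite{Mor}]
\label{thm:Thurston}
Let $Y$ be a compact, connected, orientable, irreducible $3$--manifold with $\partial Y\neq\emptyset$ and $\pi_1(Y)$ not virtually abelian. Let $F\subseteq\partial Y$ be a disjoint union of $\pi_1$--injective annuli and tori. Suppose that each noncyclic abelian subgroup is conjugate into a component of $F$, and that each $\pi_1$--injective map of an annulus with boundary in $F$ is homotopic into $F$ relative to its boundary. Then $Y\setminus F\cong(\Hyp^3\cup\Omega)/\Gamma$ for a geometrically finite Kleinian group $\Gamma$ whose cusps correspond to the components of $F$.
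\end{thm}

\begin{lem}
\label{lem:Extend}
Let $G$ act by homeomorphisms on a metric compactum $Z=Z_0\cup\bigcup\mathcal{D}$. Here $Z_0$ is closed and invariant, and $\mathcal{D}$ is an invariant null family of closed sets, each meeting $Z_0$ in at least two points. Suppose that for $D\in\mathcal{D}$, every sequence in $\Stab(D)$ that collapses on $Z_0$ collapses on $D$ with the same attracting and repelling points. Then every sequence that collapses on $Z_0$ collapses on $Z$.
\end{lem}

\begin{proof}
Let $(g_n)$ have attracting point $a$ and repelling point $b$ in $Z_0$, and let $x_n\in D_n$ converge to $x\ne b$. It suffices to show that $g_nx_n\to a$ along a subsequence. We may assume that each of $(D_n)$ and $(g_nD_n)$ is constant or has diameter tending to zero. If $\diam D_n\to0$, then $g_n(D_n\cap Z_0)\to a$, so $g_nD_n$ is not constant and converges to $a$. If $D_n=D$ and $\diam g_nD\to0$, a point of $D\cap Z_0$ other than $b$ shows that $g_nD\to a$. If both sequences are constant, apply the hypothesis to $(g_1^{-1}g_n)$.
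\end{proof}

\section{Convergence actions on the sphere}
\label{sec:Sphere}

This section and the next two prove the following theorem.

\begin{thm}
\label{thm:Sphere}
Let a finitely generated group $G$ act on a $2$--sphere $S$ as a geometrically finite convergence group. Let $\Pi$ be the set of parabolic points whose stabilizers are not virtually $\Z^2$. There are a geometrically finite convergence action of $G$ on a $2$--sphere $Z$ and a continuous equivariant surjection $c\colon Z\to S$ with the following properties.
\begin{enumerate}
\item For $p\in\Pi$, the fiber $E_p=c^{-1}(p)$ is a closed disc, on which $\Stab(p)$ acts as a convex cocompact group acts on $\bar{\Hyp}{}^2$. It meets the limit set of $G$ in that of $\Stab(p)$. These discs form a null family, and all other fibers are points.
\item The maximal parabolic subgroups for the action on $Z$ are virtually $\Z^2$, and $G$ is cocompact on the ordinary set of $Z$.
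\item The action on $Z$ is topologically conjugate to an action by M\"obius transformations, possibly reversing orientation.
\end{enumerate}
\end{thm}

The space $Z$ is the unpinching of \cite[Thm.~1.3]{HWb}; see also \cite{HPW}. We include a proof because we need the description of the fibers.

\begin{proof}[Proof of \textup{(1)} and \textup{(2)}]
Let $p\in\Pi$. The finitely generated group $\Stab(p)$ acts properly on the plane $S\setminus\{p\}$. By Theorem~\ref{thm:Surface}, the quotient is an orbifold of finite type. Since $\Stab(p)$ is infinite and not virtually $\Z^2$, this orbifold has a hyperbolic structure without cusps. We obtain a convex cocompact Fuchsian action on $\Sigma_p=\hat\C$ and an equivariant map $\Sigma_p\to S$ that collapses the closed lower half-plane $E_p$ to $p$ and is otherwise injective. Make these choices equivariantly, and let $Z$ be the fiber product of all the $\Sigma_p$ over $S$.

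The space $Z$ is an inverse limit of $2$--spheres with monotone surjective bonding maps, so it is a $2$--sphere by a theorem of Brown (see \cite[Thm.~3.2]{HWb}). The fibers of $c\colon Z\to S$ are null by the definition of the product topology. The map $Z\to\Sigma_p$ is injective over $E_p$, so convergence to a point of $E_p$ can be tested in $\Sigma_p$. Convergence to a point outside all the $E_p$ can be tested in $S$.

Let $(g_n)$ collapse on $S$, with attracting point $a$ and repelling point $b$. We pass to subsequences freely. We first claim that $g_n$ converges to a constant locally uniformly on $Z\setminus c^{-1}(b)$. This is clear if $a\notin\Pi$. Otherwise write $g_n=h_nk_n$ with $h_n\in\Stab(a)$ and $d_X(o,k_no)$ minimal. The points $k_no$ do not accumulate at $a$. Indeed, a geodesic from $o$ to an orbit point near $a$ leaves the horoball of $a$ close to some distant point $ho$ with $h\in\Stab(a)$, and then $h^{-1}k_n$ would be shorter. Thus $(k_n)$ is constant or collapses on $S$ with attracting point different from $a$. It follows that the $h_n$ may be taken distinct, so they collapse on $\Sigma_a$, with attracting point $a'\in E_a$ and repelling point in $E_a$. Then $g_n\to a'$ locally uniformly off the fiber over a single point of $S$, which must be $b$. This proves the claim.

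If $b\notin\Pi$, the claim says that $(g_n)$ collapses on $Z$. If $b\in\Pi$, factor $g_n^{-1}$ as above. This gives $g_n=k_nh_n$, where $(h_n)$ collapses on $\Sigma_b$, and hence on $Z$, with attracting point in $E_b$. The sequence $(k_n)$ is constant, or by the claim converges to a constant uniformly near $E_b$. Again $(g_n)$ collapses on $Z$.

So the action on $Z$ is a convergence action. The proof of the claim shows that the limit points in $E_p$ are limit points of $\Stab(p)$, and these are conical. A point over a conical point is conical. The remaining limit points $z$ have virtually $\Z^2$ stabilizers, which act cocompactly on the plane $Z\setminus\{z\}$.

It remains to show that $\Omega/G$ is compact, where $\Omega\subseteq Z$ is the ordinary set. Fix a metric on $Z$ and put $C(x)=Z\setminus B(x,\delta)$. Take $\delta$ so small that each $C(x)$ has diameter greater than $\delta$, and any two limit points can be moved $4\delta$ apart. Require also that for each $p$ in a finite set of parabolic representatives, each $\Stab(p)$--orbit in $Z\setminus\{p\}$ leaves $B(p,4\delta)$.

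Each limit point $z$ has a neighborhood in which every $x\in\Omega$ satisfies
\begin{equation}
\label{eq:Step}
gC(x)\subsetneq C(gx)\quad\text{for some } g\in G.
\end{equation}
If $z$ is conical, use a late term of a conical sequence whose two limits are $4\delta$ apart. If $kz=p$ is a parabolic representative, use $g=hk$, where $h\in\Stab(p)$ moves $kx$ out of $B(p,4\delta)$. As $x\to z$, the element $h$ leaves every finite set, so $gC(x)\to p$.

Let $N$ be the union of these neighborhoods, and suppose the orbit of some $x\in\Omega$ lies in $N$. Iterating \eqref{eq:Step} gives elements $1=h_0,h_1,\dots$ for which the sets $h_n^{-1}C(h_nx)$ strictly increase. Hence the $h_n$ are distinct and $h_nC(x)$ stays $\delta$ away from $h_nx$. This is impossible, since $x$ is not the repelling point of a collapsing subsequence. So every orbit in $\Omega$ meets the compact set $Z\setminus N$.
\end{proof}

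If the action on $Z$ is elementary, Theorem~\ref{thm:Surface} makes $\Omega$ a round sphere, a Euclidean plane, or a flat cylinder, and (3) follows. In the next two sections we assume that the action is nonelementary. The symbols $\Lambda$, $\Omega$, $X$, and $\Pi_0$ will refer to the action on $Z$.

\section{A metric on the sphere}
\label{sec:Metric}

In this section we extend a visual metric from $\Lambda$ to $Z$ and describe its balls. Constants implicit in $\asymp$ and $\lesssim$ depend only on the action and on fixed choices, unless stated otherwise.

Give $\Omega$ an invariant complete Riemannian metric $d_\Omega$, using Theorem~\ref{thm:Surface}. Put $\varrho(x,y)=\min\{1,d_\Omega(x,y)\}$ for points in the same component of $\Omega$, and $\varrho(x,y)=1$ for all other distinct points of $Z$. Choose a compact $L\subset\Omega$ with $GL=\Omega$. For $x\in\Omega$, let $\pi x=go$ for some $g$ with $x\in gL$. For $x\in\Lambda$, let $\pi x=x$. The map $\pi$ is coarsely equivariant, and $d_X(\pi x,\pi y)$ is bounded when $\varrho(x,y)<1$. Hence the functions
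\[
q_w(x,y)=e^{-(\pi x|\pi y)_w}\varrho(x,y)\qquad(w\in X)
\]
satisfy $q_w(x,z)\lesssim\max\{q_w(x,y),q_w(y,z)\}$ and $q_{gw}(gx,gy)\asymp q_w(x,y)$.

For small $\epsilon>0$, the usual chain construction gives a metric $d\asymp q_o^\epsilon$, which we scale to have diameter one. If $x_n\to x\in\Lambda$, the convergence property gives $\pi x_n\to x$. Thus the identity $Z\to(Z,d)$ is continuous, and is a homeomorphism. Basepoints cancel in cross-ratios, so $G$ acts by uniformly quasi-M\"obius maps. Each individual element is bi-Lipschitz.

For a distance function $f$, write $g^*f(x,y)=f(gx,gy)$ and
\[
f_{z,r}(x,y)=\frac{r\,f(x,y)}{\bigl(r+f(x,z)\bigr)\bigl(r+f(y,z)\bigr)}.
\]
Direct substitution gives
\begin{equation}
\label{eq:Iterate}
(f_{z,r})_{z,\sigma}\asymp f_{z,r\sigma}\qquad(0<\sigma\le1).
\end{equation}
Let $w\in[o,\pi z]$ and $r=e^{-\epsilon d_X(o,w)}$. Thin triangles give $e^{-\epsilon(\pi x|w)_o}\asymp r+d(x,z)$. The change of basepoint formula for Gromov products then gives
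\begin{equation}
\label{eq:Basepoint}
q_w^\epsilon\asymp d_{z,r}.
\end{equation}

For $p\in\Pi_0$, identify $Z\setminus\{p\}$ with $\C$ so that $P=\Stab(p)$ acts by isometries. Put $D(x,y)=d(x,y)/\bigl(d(x,p)\,d(y,p)\bigr)$. Then
\begin{equation}
\label{eq:Cusp}
h^*D\asymp D\quad(h\in P),\qquad 1+D(x,y)\asymp\bigl(1+|x-y|\bigr)^\epsilon.
\end{equation}
The first estimate holds because $Po$ is uniformly close to a horosphere about $p$. For the second we may therefore assume that $x$ lies in a compact fundamental set $L_p$ for $P$, so that $1+D(x,y)\asymp1/d(y,p)$. If $y\in hL_p$, then $(\pi y|p)_{ho}$ is bounded, and so $(\pi y|p)_o=\frac12d_X(o,ho)+O(1)$. Now apply \eqref{eq:Horoball}. Since $1/d(y,p)\asymp1+D(y,0)$, we also have $d_{p,r}\asymp D_{0,1/r}$ for $r\le1$.

\begin{lem}[Three kinds of balls]
\label{lem:Kinds}
For each open ball $B(z,r)$ with $r\le1$, there is $g\in G$ for which one of the following holds.
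\begin{enumerate}
\item The ball is \emph{thick}: $d_{z,r}\asymp g^*d$.
\item The ball is \emph{cuspidal}: $d_{z,r}\asymp g^*D_{0,R^\epsilon}$ for some $p\in\Pi_0$ and $R\ge1$.
\item The ball is \emph{ordinary}: $gz\in L$ and $d_{z,r}\asymp g^*d_{gz,r'}$ for some $r'\le1$. Moreover $g^*d\asymp(r'/r)d$ on $\bar B(z,2r)$, and $g$ maps this set into one of finitely many charts of $\Omega$ in which $d(x,y)\asymp|x-y|^\epsilon$.
\end{enumerate}
If $z\in\Omega$, all sufficiently small balls about $z$ are ordinary.
\end{lem}

\begin{proof}
Let $r_0=e^{-\epsilon d_X(o,\pi z)}$, which is zero if $z\in\Lambda$. If $r\ge r_0$, use \eqref{eq:Basepoint} and move $w$ close to $o$ or to a ray $[o,p)$. This gives (1) or (2). If $r<r_0$, choose $g$ with $gz\in L$ and $g\pi z=o$. Then $g^*d\asymp d_{z,r_0}$. By \eqref{eq:Iterate} we get (3) when $r'=r/r_0$ is below a fixed threshold, and (1) otherwise.
\end{proof}

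\begin{lem}
\label{lem:LLC}
The space $(Z,d)$ is doubling and linearly locally connected.
\end{lem}

\begin{proof}
Let $\chi$ be the chordal metric. We find homeomorphisms $\phi\colon(Z,d_{z,r})\to(\hat\C,\chi)$ such that $\phi$ and $\phi^{-1}$ have moduli of continuity independent of $z$ and $r$. For a thick ball, compose $g$ with a fixed homeomorphism.

For a cuspidal ball, let $\phi(x)=gx/R$. In the coordinates of \eqref{eq:Cusp}, the two distances are comparable to $\kappa^\epsilon D(x,y)$ and $\kappa|x-y|$, where $\kappa=R/\bigl((R+|x|)(R+|y|)\bigr)\le1$. If $|x-y|\ge1$, then $D(x,y)\asymp|x-y|^\epsilon$. If $|x-y|\le1$, cocompactness of $P$ shows that $D(x,y)$ is bounded, and is uniformly small exactly when $|x-y|$ is. Thus one of the two distances is small exactly when the other is.

For an ordinary ball, extend each of the finitely many charts to a homeomorphism $Z\to\hat\C$, center it at $gz$, and dilate by $(r')^{-1/\epsilon}$. On the chart, $d_{gz,r'}\asymp\chi^\epsilon$. The complement of a fixed smaller neighborhood of $gz$ has diameter tending to zero in both distances as $r'\to0$. For $r'$ bounded below, the maps lie in a compact family. This gives the required moduli.

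It follows that the spaces $(Z,d_{z,r})$ are uniformly totally bounded. Since $d\asymp r\,d_{z,r}$ on $B(z,r)$, the metric $d$ is doubling. It also follows that $d_{z,r}$--close points lie in $d_{z,r}$--small continua, uniformly. Two points of $B(z,r)$ are within $2/\lambda$ for $d_{z,\lambda r}$, so for a large fixed $\lambda$ they are joined inside $B(z,\lambda r)$. (This is trivial if $\lambda r>1$.) Two points outside $B(z,r)$ are within $2/\lambda$ for $d_{z,r/\lambda}$, and at least $1/4$ from $B(z,r/\lambda)$. So they are joined outside that ball.
\end{proof}

Let $\cK$ be the compact space of subcontinua of $Z$. For a finite measure $\nu$ on $\cK$, write
\[
\nu[E]=\nu\{K : K\cap E\ne\emptyset\}.
\]
A continuum of diameter at least $r$ that meets $B(z,r)$ has a subcontinuum in $\bar B(z,2r)$ with the same two properties. We call passing to such a subcontinuum \emph{trimming}. The next lemma transfers estimates to thick balls, where the group can be used.

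\begin{lem}
\label{lem:Thick}
Given $z\in Z$ and $0<t\le r\le1$, there are $s\in[t,r]$ and an $s$--separated set $V\subseteq\bar B(z,2r)$ such that
\[
\nu[B(z,r)]^2\lesssim\sum_{v\in V}\nu[B(v,s)]^2
\]
for every $\nu$ carried by continua of diameter at least $r$. Either $s=t$ or all the balls $B(v,s)$ are thick, with a uniform constant. The first alternative holds if $B(z,r)$ is ordinary. The second holds if $B(z,r)$ meets $\Lambda$ and $t$ is small enough.
\end{lem}

\begin{proof}
For a thick ball we can take $s=r$ and $V=\{z\}$. In the other cases we find $U\subseteq\bar B(z,2r)$, a number $s_0\in[0,r]$, and a continuous $\phi\colon U\to\C$ with
\begin{equation}
\label{eq:Flat}
s_0+d(x,y)\asymp s_0+r|\phi x-\phi y|^\epsilon\qquad(x,y\in U),
\end{equation}
such that every trimmed continuum has a subcontinuum in $U$ of diameter $\gtrsim r$.

For an ordinary ball, take $U=\bar B(z,2r)$, $s_0=0$, and a rescaled chart. For a cuspidal ball, take $\phi(x)=gx/R$, $s_0=rR^{-\epsilon}$, and $U=\{x\in\bar B(z,2r):|\phi x|\le C\}$. The discarded set has diameter $\lesssim C^{-\epsilon}r$, so a large fixed $C$ works. In this case each $B(v,s_0)$ with $v\in U$ is thick. Indeed $d_{v,r}\asymp d_{z,r}\asymp g^*D_{gv,R^\epsilon}$. If $h\in P$ moves $gv$ into $L_p$, then \eqref{eq:Iterate} and \eqref{eq:Cusp} give
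\[
d_{v,s_0}\asymp g^*D_{gv,1}\asymp(hg)^*D_{0,1}\asymp(hg)^*d.
\]

Put $s=\max\{s_0,t\}$ and $m=(r/s)^{1/\epsilon}$, and let $V$ be a maximal $s$--separated subset of $U$. The set $\phi(U)$ is covered by $O(m^2)$ squares of side $1/m$, whose preimages have diameter $\lesssim s$. By doubling, $\#V\lesssim m^2$. If a continuum in $U$ meets $k$ of the balls $B(v,s)$, its image has diameter $\lesssim k/m$. By \eqref{eq:Flat}, its own diameter is then $\lesssim r(k/m)^\epsilon$. So every continuum counted by $\nu[B(z,r)]$ meets $\gtrsim m$ balls. Integrate this bound and apply the Cauchy--Schwarz inequality.
\end{proof}

\section{Random continua and modulus}
\label{sec:Modulus}

The goal of this section is an upper bound for combinatorial modulus, which we prove in its dual form. Fix maximal $t$--separated sets $V_t\subset Z$, and put
\[
\cE_t(\nu)=\sum_{v\in V_t}\nu[B(v,t)]^2.
\]

\begin{prop}
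\label{prop:Energy}
Let $0<t\le r\le1$. If $\nu$ is a probability measure carried by continua of diameter at least $r$ that meet $B(z,r)$, then $\cE_t(\nu)\gtrsim1$.
\end{prop}

The proof rests on three lemmas about the limit of a sequence of counterexamples. By doubling, there is $Q$ such that an $\eta r$--separated subset of a ball of radius $r$ has $O(\eta^{-Q})$ points for $\eta\le1$. Fix $N>2Q$. For a finite measure $\mu$ on $Z$, let
\[
\mu^*(z,r)=\int\bigl(1+d(x,z)/r\bigr)^{-N}\,d\mu(x).
\]

\begin{defn}[Controlled]
Let $\nu$ be a probability measure on $\cK$ carried by subcontinua of $\Lambda$ whose diameters are bounded away from zero. It is \emph{controlled} on an open set $U\subseteq Z$ if, for each compact $U_0\subseteq U$, there is a nonzero finite measure $\mu$ on $Z$ with
\[
\nu[B(z,r)]^2\le\mu^*(z,r)\qquad(z\in U_0,\ 0<r\le1).
\]
Since $\mu$ may be rescaled, it suffices to check this for small $r$. We say that $\nu$ has \emph{pole} $p$ if it is controlled on $Z\setminus\{p\}$ and almost every continuum contains $p$.
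\end{defn}

\begin{lem}
\label{lem:NoAtoms}
If $\nu$ is controlled on $U$, then $\nu[\{z\}]=0$ for all $z\in U$.
\end{lem}

\begin{proof}
Let $\delta=\nu[\{z\}]$, choose $\mu$ for a compact neighborhood of $z$, and fix $\eta\in(0,1)$. For small $r$, almost every continuum through $z$ has a point at distance $r$ from $z$. Hence $\nu[B(y_r,\eta r)]\gtrsim\delta\eta^Q$ for some $y_r$ with $d(y_r,z)=r$. By dominated convergence, $\mu^*(y_r,\eta r)\to(1+1/\eta)^{-N}\mu(\{z\})$ as $r\to0$. So $\delta^2\lesssim\eta^{N-2Q}\mu(Z)$. Now let $\eta\to0$.
\end{proof}

\begin{lem}[Magnification]
\label{lem:Zoom}
Let $\nu$ be controlled on $U$, with $\nu[U]>0$. There are a collapsing sequence $(g_i)$ with repelling point in $U$ and probability measures $\nu_i\ll(g_i)_*\nu$ that converge weakly to a measure whose pole is the attracting point of $(g_i)$.
\end{lem}

\begin{proof}
Choose $z_0$ and $\rho>0$ with $\nu[B(z_0,\rho)]>0$ and $\bar B(z_0,3\rho)\subseteq U$, and choose $\mu$ for the latter ball. Put
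\[
e(z,r)=\frac{\nu[B(z,r)]^2}{\mu^*(z,r)},\qquad
\beta(u,s)=\sup\{e(z,r): d(z,z_0)<u,\ r\le s\}.
\]
Covering $B(z_0,\rho)$ by balls of radius $s$ shows that $c\,s^{2Q}\le\beta(u,s)\le1$ for $u\in[\rho,3\rho]$, where $c>0$ is independent of $s$. For small $s$, there is therefore $u\in[\rho,2\rho]$ with $\beta(u+\sqrt s,s)\le2\beta(u,s)$. Otherwise $\beta$ would double $\lfloor\rho/\sqrt s\rfloor$ times, which these bounds forbid.

Choose $(z,r)$ attaining at least half of $\beta(u,s)$. This ball meets $\Lambda$, so Lemma~\ref{lem:Thick} provides thick balls $B(v,r')$, $v\in V$. Since $N>Q$ and $V$ is $r'$--separated,
\[
\sum_{v\in V}\bigl(1+d(x,v)/r'\bigr)^{-N}\lesssim\bigl(1+d(x,z)/r\bigr)^{-N}.
\]
Indeed, the left side is always bounded, and it is $\lesssim(r/r')^Q\bigl(r'/d(x,z)\bigr)^N$ when $d(x,z)\ge4r$. Thus $\sum_v\mu^*(v,r')\lesssim\mu^*(z,r)$, and some $v$ has $e(v,r')\gtrsim e(z,r)$. Doing this along a sequence $s_i\to0$ gives thick balls $B_i=B(z_i,r_i)$ with $r_i\le s_i$, $\nu[B_i]>0$, and
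\begin{equation}
\label{eq:Best}
e(y,r)\lesssim e(z_i,r_i)\quad\text{whenever } r\le r_i\text{ and } d(y,z_i)\le\sqrt{s_i}/2.
\end{equation}

Choose $g_i$ with $g_i^*d\asymp d_{z_i,r_i}$. After passing to a subsequence, $z_i\to z\in U$, and $g_iy_0\to q$ for a fixed $y_0\ne z$. For all $y$ we have
\begin{equation}
\label{eq:Pole}
d(g_iy,g_iy_0)\le C\,r_i/\bigl(r_i+d(y,z_i)\bigr),
\end{equation}
with $C$ independent of $i$. So $(g_i)$ collapses, with repelling point $z$ and attracting point $q$.

Condition $\nu$ on meeting $B_i$ and push it forward by $g_i$ to get $\nu_i$. Normalize $(1+d(x,z_i)/r_i)^{-N}d\mu(x)$ to have mass one and push it forward to get $\mu_i$. Pass to weak limits $\nu'$ and $\mu'$. A continuum in the conditioned measure joins $B_i$ to a point at a definite distance from $z_i$. Its image has diameter $\gtrsim1$ and, by \eqref{eq:Pole}, comes arbitrarily close to $q$ as $i\to\infty$. Hence $\nu'$ is carried by subcontinua of $\Lambda$ of diameter $\gtrsim1$ containing $q$.

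Let $U_0\subset Z\setminus\{q\}$ be compact, and allow constants to depend on $U_0$. For $y'\in U_0$ and large $i$, the point $y=g_i^{-1}y'$ satisfies $d(y,z_i)\lesssim r_i$ by \eqref{eq:Pole}. So $g_i^*d\asymp d_{y,r_i}$. For small $r$ this gives $g_i^{-1}B(y',r)\subseteq B(y,C_1rr_i)$, where $C_1$ is a constant and $C_1r\le1$. It also gives
\[
\Bigl(1+\frac{d(x,z_i)}{r_i}\Bigr)\Bigl(1+\frac{d(g_ix,y')}{r}\Bigr)\lesssim1+\frac{d(x,y)}{rr_i}\qquad(x\in Z).
\]
Together with \eqref{eq:Best}, these estimates yield
\[
\nu_i[B(y',r)]^2\le\frac{\nu[B(y,C_1rr_i)]^2}{\nu[B_i]^2}
\lesssim\frac{\mu^*(y,C_1rr_i)}{\mu^*(z_i,r_i)}\lesssim\mu_i^*(y',r).
\]
Meeting an open ball is an open condition on $\cK$, so the inequality passes to $\nu'$ and $\mu'$.
\end{proof}

\begin{defn}[Unlinked]
A set $\cL\subseteq\cK$ is \emph{unlinked} if every finite list of its members, with repetitions allowed, is a limit of lists of pairwise disjoint continua in $Z$.
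\end{defn}

\begin{lem}
\label{lem:K33}
No closed, $G$--invariant, unlinked set $\cL$ carries a measure that is controlled on $Z$.
\end{lem}

\begin{proof}
Suppose otherwise. By Lemma~\ref{lem:Zoom}, $\cL$ carries a measure $\nu'$ with a pole $p$. Apply the lemma again to $\nu'$, taking $U$ to be the complement of the finite set formed by $p$ and the limit points of $\Stab(p)$. We get $g_i$ and $\nu_i\to\nu''$, where $\nu''$ has pole $q$. The points $p_i=g_ip$ converge to $q$. No value occurs infinitely often, for otherwise the repelling point of $(g_i)$ would be a limit point of $\Stab(p)$. So we may assume that the $p_i$ are distinct. By Lemma~\ref{lem:NoAtoms}, $\nu_i$--almost every continuum contains $p_i$ and misses all the other $p_k$.

Choose a Borel selection $a(K)\in K\setminus\{q\}$ for nondegenerate $K$, and sample $K_1,K_2,K_3$ independently from $\nu''$. By Lemma~\ref{lem:NoAtoms} and Fubini's theorem, almost surely $K_j\in\supp\nu''$ and $a(K_j)\notin K_l$ for $l\ne j$. Fix such a sample. Take disjoint closed discs $\Delta_j$ about the points $a(K_j)$, with $\Delta_j$ missing $q$ and $K_l$ for $l\ne j$. The continua that meet the interior of $\Delta_j$ and miss the other two discs form an open set $\mathcal{N}_j$ with $\nu''(\mathcal{N}_j)>0$.

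Choose three indices $i$ so large that $p_i$ lies outside the discs and $\nu_i(\mathcal{N}_j)>0$ for all $j$. We obtain nine continua $K_{ij}\in\cL\cap\mathcal{N}_j$, where $K_{ij}$ contains $p_i$ but neither of the other two chosen poles. Take small closed discs $\Delta_i'$ about these poles. Then $K_{ij}$ meets the interiors of $\Delta'_i$ and $\Delta_j$ and misses the other four discs. These conditions are open and $\cL$ is unlinked, so nine pairwise disjoint continua satisfy them too. Small neighborhoods of these contain disjoint arcs joining each $\Delta'_i$ to each $\Delta_j$. This embeds $K_{3,3}$ in the sphere, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:Energy}]
We will use a consequence of doubling. If sets $E_j$ have diameter $O(t)$ and each $t$--ball meets boundedly many of them, then $\sum_j\nu[E_j]^2\lesssim\cE_t(\nu)$.

Let $m(\theta)$ be the infimum of $\cE_t(\nu)$ over all data as in the statement with $t\ge\theta r$. By doubling, $m(\theta)>0$. Conditioning and trimming show that
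\begin{equation}
\label{eq:Record}
m(\theta)\,\nu[B(z,r)]^2\le\sum_{u\in V_t\cap B(z,3r)}\nu[B(u,t)]^2
\end{equation}
whenever $\theta r\le t\le r$ and $\nu$ is carried by continua of diameter at least $r$. (Only finitely many incidence patterns matter, so one may take $\nu$ finitely supported before trimming.) Suppose that $m(\theta)\to0$ as $\theta\to0$.

Choose $z,r,t,\nu$ with $t\ge\theta r$ and $\cE_t(\nu)\le2m(\theta)$, and apply Lemma~\ref{lem:Thick}. If $s=t$, then $1\lesssim m(\theta)$. So for small $\theta$ the balls $B(v,s)$ are thick. The balls $B(v,3s)$ have bounded overlap, so some $v$ satisfies
\[
0<\sum_{u\in V_t\cap B(v,3s)}\nu[B(u,t)]^2\lesssim m(\theta)\,\nu[B(v,s)]^2.
\]
Condition on meeting $B(v,s)$, trim, and apply an element $g$ with $g^*d\asymp d_{v,s}$. The result is a probability measure $\nu_\theta$, carried by continua of diameter at least a fixed $c_0>0$, with
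\[
\cE_{t_\theta}(\nu_\theta)\lesssim m(\theta),\qquad t_\theta=t/s\ge\theta.
\]
Since $\cE_{t_\theta}(\nu_\theta)\ge1/\#V_{t_\theta}$, we have $t_\theta\to0$.

The measures $\mu_\theta=m(\theta)^{-1}\sum_{u\in V_{t_\theta}}\nu_\theta[B(u,t_\theta)]^2\delta_u$ have bounded mass. Take weak limits $\nu_0$ and $\mu_0$ along a sequence $\theta\to0$. By \eqref{eq:Record}, $\nu_0[B(z,r)]^2\le\mu_0(\bar B(z,3r))$ for all $z$ and all $r\le c_0$. For a small ordinary ball $B$, Lemma~\ref{lem:Thick} gives $\nu_\theta[B]^2\lesssim m(\theta)$, so $\nu_0[\Omega]=0$. Thus $\nu_0$ is controlled on $Z$.

Let $K$ and $K'$ be independent samples from $\nu_\theta$. Each $g\in G$ is bi-Lipschitz, so
\[
\operatorname{Prob}(K\cap gK'\ne\emptyset)\le\sum_{u\in V_{t_\theta}}\nu_\theta[B(u,t_\theta)]\,\nu_\theta[g^{-1}B(u,t_\theta)]\le C_g\,\cE_{t_\theta}(\nu_\theta)\to0.
\]
Now fix $g_1,\dots,g_n\in G$ and neighborhoods of $n$ members of $\supp\nu_0$. Independent samples $K_1,\dots,K_n$ from $\nu_\theta$ lie in these neighborhoods with probability bounded away from zero, while the $g_jK_j$ are pairwise disjoint with probability tending to one. Therefore $G\cdot\supp\nu_0$ is unlinked, and so is its closure. This contradicts Lemma~\ref{lem:K33}.
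\end{proof}

\begin{thm}[Bonk--Kleiner {\cite[Thm.~10.4]{BK}}]
\label{thm:BK}
Let $Z$ be a doubling, linearly locally connected metric $2$--sphere. Suppose there is $C$ such that, for each ball $B(z,r)$ and all small $t$, some $\omega\colon V_t\to[0,\infty)$ satisfies $\sum_v\omega(v)^2\le C$ and
\[
\sum_{B(v,t)\cap K\ne\emptyset}\omega(v)\ge1
\]
for every continuum $K$ joining $B(z,r)$ to $Z\setminus B(z,2r)$. Then $Z$ is quasi-M\"obius equivalent to the round sphere.
\end{thm}

The cited statement uses chains in the scale-$t$ approximations of \cite[\S 6]{BK}. By linear local connectedness, the ends of such a chain are joined by a continuum within $O(t)$ of it. Summing $\omega$ over $O(t)$--neighborhoods thus gives a weight admissible for chains, with comparable square sum by doubling. The same translation underlies \cite[Cor.~3.5]{BoK}.

\begin{proof}[Proof of Theorem~\ref{thm:Sphere}\textup{(3)}]
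We use the standard duality for modulus (see \cite{AP}). Assign to each continuum joining $B(z,r)$ to $Z\setminus B(z,2r)$ the indicator vector of the balls $B(v,t)$ that it meets. Let $\xi$ be the point of least norm in the convex hull of these finitely many vectors. Each of them has inner product at least $|\xi|^2$ with $\xi$, so $\omega=\xi/|\xi|^2$ is admissible. Also $|\xi|^2=\cE_t(\nu)$ for a probability measure $\nu$ on such continua. By Proposition~\ref{prop:Energy}, $|\omega|^2\lesssim1$.

Theorem~\ref{thm:BK} now conjugates the action to a uniformly quasiconformal action on $\hat\C$. By Sullivan and Tukia \cite{Sul,Tuk80}, such an action is conjugate to a M\"obius action.
\end{proof}

\section{Pieces of the cut pair tree act on spheres}
\label{sec:Torsos}

Throughout this section, $(G,\cP)$ is nonelementary, and $M=\partial(G,\cP)\subseteq S^2$ is connected without cut points. Then $M$ is a Peano continuum and $G$ is finitely generated \cite[Thm.~2.4]{HWa}.

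A cut pair is \emph{inseparable} if no cut pair separates its two points. We use the tree $\cT$ of \cite[Prop.~5.9 and Lem.~6.3]{HWa}, whose construction does not require one-endedness. Its vertices are the inseparable cut pairs and the \emph{stars}, which are the maximal sets of such pairs with no inseparable cut pair between any two of them. A star is adjacent to its members. The branches of $\cT$ at a cut pair $A$ correspond to the components of $M\setminus A$. These components are finite in number, and each has frontier $A$. The action of $G$ on $\cT$ is minimal, hence cocompact. If there are no inseparable cut pairs, we let $\cT$ consist of one empty star. We write $G_x$ for the stabilizer of a vertex or edge $x$.

\begin{defn}[Torso]
Let $W$ be a star. For $A\in W$, let $U_A$ be the component of $M\setminus A$ in the direction of $W$, and let $O_A$ be the union of the other components. Choose an arc $e_A\subseteq\bar O_A$ joining the points of $A$. Put
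\[
B_W=M\setminus\bigcup_{A\in W}O_A,\qquad\tau_W=B_W\cup\bigcup_{A\in W}e_A.
\]
We call $\tau_W$ the \emph{torso} of $W$, as in Tutte's decomposition of a graph.
\end{defn}

For distinct $A,A'\in W$, the connected set $O_A\cup(A\setminus A')$ misses $A'$, so it lies in $U_{A'}$. Hence the $O_A$ are disjoint. Their closures form a null family of Peano continua (compare \cite[Lem.~8.4]{HWa}). Indeed, a large $O_A$ contains a point far from $A$, and so contains a ball of definite radius by uniform local connectedness. An inseparable cut pair not in $W$ meets some $O_A$. So the inseparable cut pairs contained in $B_W$ are exactly the members of $W$.

\begin{lem}
\label{lem:Tree}
The following hold.
\begin{enumerate}
\item Each $G_W$ is finitely generated and relatively quasiconvex.
\item If $G_A$ is finite, both points of $A$ are parabolic. Otherwise neither is.
\item For each parabolic point $p$, the pairs $A\ni p$ and the stars $W$ with $p\in B_W$ span a nonempty subtree $\cT_p$.
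\end{enumerate}
\end{lem}

\begin{proof}
(1) The edge groups are finite or loxodromic, so they are finitely generated and undistorted. In a tree of spaces for the splitting, a path that leaves a vertex space returns through the same edge space. Replacing such excursions by paths in the edge spaces shows that $G_W$ is finitely generated and undistorted.

(2) The second statement was recalled in Section~\ref{sec:Prelim}. Suppose that $G_A$ is finite and $A$ has a conical point. Then distinct translates $A_n$ converge to a pair of distinct points $\xi_0,\xi_1$. Cover the set of points equidistant from $\xi_0$ and $\xi_1$ by finitely many connected open sets whose closures miss both points. For large $n$, every component of $M\setminus A_n$ contains one of these sets. So two of the sets are separated by infinitely many $A_n$. Each of the two contains a translate of $A$, and we get an infinite interval in $\cT$, which is impossible.

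(3) The closures of two components of $M\setminus A$ meet only in $A$. Thus any cut pair between two vertices of $\cT_p$ contains $p$, and $\cT_p$ is connected. The finitely generated group $P=\Stab(p)$ either fixes a vertex or contains an element $h$ with an axis in $\cT$. A fixed vertex is a star $W$, and then the closed invariant set $B_W$ contains $p$. If $A$ lies on the axis of $h$, then $h^nA$ and $h^{-n}A$ lie in the closures of two different components of $M\setminus A$. Both sequences converge to $p$, so $p\in A$.
\end{proof}

\begin{lem}
\label{lem:Torso}
The torso $\tau=\tau_W$ is a Peano continuum without cut points. Either $\tau$ is a circle, or each cut pair of $\tau$ lies in a single arc $e_A$.
\end{lem}

\begin{proof}
Map each $\bar O_A$ onto $e_A$, fixing $A$ and sending $O_A$ into the open arc. By nullity, these maps and the identity of $B_W$ define a continuous surjection $f\colon M\to\tau$. So $\tau$ is a Peano continuum. Points of $B_W$ have singleton preimages, so they do not separate $\tau$. For $A\in W$, the set $\tau\setminus A$ has exactly two components, the open arc and $f(U_A)$. It follows that interior points of $e_A$ do not separate $\tau$ either.

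Let $A$ be an inseparable cut pair of $\tau$. An interior point of one of the added arcs is cut off by nearby points on its two sides, so $A\subset B_W$. Pulling back by $f$ shows that $A$ is a cut pair of $M$. A pair that separated the points of $A$ in $M$ would also separate them in $\tau\subseteq M$. So $A$ is inseparable in $M$, and $A\in W$.

Suppose $\tau$ is not a circle. By \cite[Lem.~7.6]{HWa}, any other cut pair lies in a necklace that contains an inseparable cut pair $A=\{a,b\}$ of $\tau$. Suppose this necklace has a point $s\notin e_A$. By the definition of a necklace, $\tau$ is a union of three continua meeting cyclically in $a$, $b$, and $s$. Since $\tau\setminus A$ has just two components, the continuum containing $a$ and $b$ is $e_A$. Then $s$ and an interior point of $e_A$ separate $a$ from $b$, a contradiction. So the necklace lies in $e_A$.
\end{proof}

The next result extends \cite[Prop.~8.6]{HWa}. Its topological part is a version of Whitney's uniqueness theorem for planar embeddings; compare \cite{RT}.

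\begin{prop}
\label{prop:TorsoActs}
The action of $G_W$ on $B_W$ extends to a geometrically finite convergence action on $S^2$ that permutes the arcs $e_A$ and has limit set in $B_W$.
\end{prop}

\begin{proof}
Identify $e_A$ with $[-\infty,\infty]$. The finite or two-ended group $G_W\cap G_A$ acts properly and isometrically on $\R$, permuting the ends as it permutes $A$, with loxodromics moving toward their attracting points. Extend these actions equivariantly. By nullity and Lemma~\ref{lem:Extend}, we get a convergence action on $\tau=\tau_W$.

The \emph{faces} of $\tau$, meaning the components of $S^2\setminus\tau$, form a null family of Jordan domains \cite[Thm.~8.5]{HWa}. Suppose $\tau$ is not a circle. We claim that the face boundaries are exactly the nonseparating circles of $\tau$. A circle that bounds no face has points of $\tau$ on both sides, so it separates.

For the converse, let $D\ne D'$ be faces and let $x\ne y$ lie in $\partial D\cap\partial D'$. Crosscuts of $D$ and $D'$ from $x$ to $y$ form a Jordan curve. This curve separates the two arcs of $\partial D\setminus\{x,y\}$, and also those of $\partial D'\setminus\{x,y\}$. By Lemma~\ref{lem:Torso}, $x$ and $y$ lie in some $e_A$. The subarc between them is one of the two components of $\tau\setminus\{x,y\}$, so it lies in both face boundaries. Hence $\partial D\cap\partial D'$ is connected or empty, and $\partial D'\setminus\partial D$ is nonempty and connected. Given a separation of $\tau\setminus\partial D$, add each face $D'\ne D$ to the side containing $\partial D'\setminus\partial D$. By nullity this gives a separation of the open disc $S^2\setminus\bar D$, which is absurd. The claim follows.

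Thus $G_W$ permutes the faces. If $\tau$ is a circle, we let $G_W$ preserve each of the two faces. A face stabilizer acts on the boundary circle as a convergence group, so this action is conjugate to a Fuchsian one \cite{Tuk88,Gab,CJ}. Use the Fuchsian action to extend over one face in each orbit, and then extend equivariantly. By Lemma~\ref{lem:Extend}, the result is a convergence action with the same limit set as the action of $G_W$ on $M$. It is geometrically finite by Lemma~\ref{lem:Tree}(1).
\end{proof}

\section{Peripheral subgroups are boundary subsurfaces}
\label{sec:Gluing}

We can now assemble the pieces.

\begin{thm}
\label{thm:Main}
Let $(G,\cP)$ be a nonelementary relatively hyperbolic pair whose boundary $M$ is connected and has no cut points. The following are equivalent.
\begin{enumerate}
\item $M$ embeds in $S^2$.
\item For some finite-index $H\le G$, the pair $(H,\cP_H)$ is a hyperbolic $3$--manifold pair.
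\item For some finite-index $H\le G$ and some embedding of $M$ in $S^2$, the action of $H$ extends to a convergence action on $S^2$ with limit set $M$.
\end{enumerate}
\end{thm}

Two auxiliary results come first.

\begin{prop}
\label{prop:Pairs}
Let $(H,\cQ)$ be a nonelementary relatively hyperbolic pair realized by $(Y,F)$. Suppose that $\partial Y\ne\emptyset$ or that $Y$ is hyperbolic.
\begin{enumerate}
\item The interior of $Y$ has a geometrically finite hyperbolic structure. If all members of $\cQ$ are abelian, it can be chosen with $\cQ$ as its family of maximal parabolic subgroups.
\item $H$ acts on $S^2$ as a convergence group with limit set equivariantly homeomorphic to $\partial(H,\cQ)$.
\end{enumerate}
\end{prop}

\begin{proof}
We may assume $\partial Y\ne\emptyset$. Since $Y$ is aspherical, $H$ is torsion free. A noncyclic abelian subgroup is therefore parabolic, so it is conjugate into a component of $F$, necessarily a torus. Distinct members of $\cQ$ intersect trivially. So if a $\pi_1$--injective annulus has boundary in $F$, both boundary lines of a lift lie in the same lift of a component of $F$. By asphericity, the annulus is homotopic into $F$. Thus Theorem~\ref{thm:Thurston} applies to the union $F_0$ of the tori of $F$, and to $F$ itself in the abelian case. This proves (1).

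For (2), uniformize $(Y,F_0)$, with limit set $\Lambda$. Let $Q\in\cQ$ stabilize a lift $\tilde F_Q\subseteq\Omega$ of a component of $F\setminus F_0$. The group $Q$ is undistorted and meets the cusp groups trivially, so it is convex cocompact. Hence the closure $\Delta_Q=\tilde F_Q\cup\Lambda Q$ is the compactification of $\tilde F_Q$ by $\partial Q$, which is a closed disc. By a theorem of Yang \cite{Yan} (see \cite[Thm.~4.2]{HWb}), the sets $\Lambda Q$ are disjoint, and collapsing each of them to a point turns $\Lambda$ into $\partial(H,\cQ)$. In particular the discs $\Delta_Q$ are disjoint.

They also form a null family. Given distinct translates $g_n\Delta_Q$, choose the coset representatives so that $g_n^{-1}$ sends a basepoint into a Dirichlet domain of $Q$. A collapsing subsequence then has repelling point in $\Lambda\setminus\Lambda Q$, so it shrinks $\Delta_Q$ to a point. By Moore's theorem (see \cite[Thm.~3.1]{HWb}), collapsing all the discs yields a $2$--sphere. The induced action is a convergence action whose limit set is the image of $\Lambda$.
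\end{proof}

The next lemma is of the same kind as the virtual gluing results of \cite{Hai,HL} and \cite[Thm.~1.5]{HWb}. Those rely on special cube complexes; here we use orbifolds. All choices are understood to be equivariant.

\begin{lem}
\label{lem:Cover}
Let $G$ act cocompactly on a tree, preserving its bipartition $V_0\sqcup V_1$. Assume the following.
\begin{enumerate}
\item For $w\in V_1$, the group $G_w$ is finitely generated and virtually abelian. The stabilizers of the edges at $w$ are finite or two ended, and are pairwise commensurable.
\item For $v\in V_0$, the group $G_v$ has a torsion-free normal subgroup $\Gamma_v$ of finite index that is the fundamental group of a compact orientable $3$--manifold. Its boundary contains disjoint simple closed curves $\gamma_1,\dots,\gamma_k$ whose lifts to the universal cover correspond $\Gamma_v$--equivariantly to the edges at $v$ with infinite stabilizer. Either the $\langle\gamma_i\rangle$ are pairwise nonconjugate members of a peripheral structure on $\Gamma_v$, or $k=1$ and $\Gamma_v=\langle\gamma_1\rangle$.
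\end{enumerate}
Then $G$ has a finite-index subgroup $H$ such that $H_v\le\Gamma_v$ for $v\in V_0$, and $H_w$ is free abelian for $w\in V_1$. Moreover, all edges at $w$ have the same stabilizer in $H$, a direct summand of $H_w$.
\end{lem}

\begin{proof}
Choose a free abelian normal subgroup $L_w$ of finite index in $G_w$. Let $C_w$ be its direct summand, of rank at most one, that is commensurable with the edge groups. For $n$ sufficiently divisible, every edge $e=[v,w]$ satisfies $nL_w\cap G_e=nC_w\le\Gamma_v$.

Fix $v$. On the edge corresponding to $\gamma_i$, write $nC_w=\langle\gamma_i^{n_i}\rangle$. For large $n$, the Dehn filling theorem \cite[Thm.~1.1]{Osi07} shows that $\gamma_i$ has order exactly $n_i$ in the quotient of $\Gamma_v$ by the normal closure of $\gamma_1^{n_1},\dots,\gamma_k^{n_k}$. (This is obvious if $\Gamma_v$ is cyclic.) The quotient is the fundamental group of the orbifold obtained by attaching along each $\gamma_i$ a $2$--handle whose cocore has cone order $n_i$. Its local groups inject, so it contains no bad $2$--suborbifold. A compact orientable $3$--orbifold with this property has a finite regular manifold cover \cite[Cor.~1.3]{BLP}. The corresponding subgroup of $\Gamma_v$ meets each incident $G_e$ in $nC_w$, and so does its normal core $N_v$ in $G_v$.

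Put $N_w=nL_w$. The finite groups $G_x/N_x$ form a quotient graph of groups, whose fundamental group is virtually free. Let $H$ be the preimage of a free normal subgroup of finite index. Then $H_x=N_x$ for every vertex $x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
Proposition~\ref{prop:Pairs} shows that (2) implies (3), and clearly (3) implies (1). Assume (1), and use the notation of Section~\ref{sec:Torsos}.

\emph{The vertex manifolds.} For a star $W$, let $S_W$ be the sphere with the action given by Proposition~\ref{prop:TorsoActs}, and let $\Omega_W$ be its ordinary set. Apply Theorem~\ref{thm:Sphere} to get $c\colon\hat\C\to S_W$ and a proper isometric action of $G_W$ on $\Hyp^3$. A finitely generated group that maps with finite kernel onto a virtual compact $3$--manifold group is commensurable with its image \cite[Thm.~1.3]{HL}. With Selberg's lemma, this gives a torsion-free, orientation-preserving normal subgroup $\Gamma_W$ of finite index in $G_W$.

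Let $\tilde Y_W$ be the union of $\Hyp^3$ and the ordinary set in $\hat\C$, with small invariant open horoballs removed at the cusps. It is simply connected, and $\Gamma_W$ acts freely and cocompactly on it. Its boundary is the disjoint union of the horospheres, the surfaces $E_p\setminus\Lambda\Stab_{G_W}(p)$, and a copy of $\Omega_W$.

The open arcs of the $e_A$ lie in $\Omega_W$. Those with infinite stabilizer project to disjoint simple closed curves. Their stabilizers are distinct maximal loxodromic subgroups of $\Gamma_W$. Unless $\Gamma_W$ is cyclic, they can be added to its peripheral structure \cite[Rem.~2.5]{HWa}. So Lemma~\ref{lem:Cover} applies to $\cT$ and gives a subgroup $H$. Each $H_A$ is trivial or infinite cyclic, and fixes all edges at $A$. Put $Y_W=\tilde Y_W/H_W$.

\emph{The peripheral surfaces.} For each parabolic point $p$ of $(G,\cP)$ in $B_W$, we define a simply connected surface $F_{W,p}\subseteq\partial\tilde Y_W$. If $p$ has infinite stabilizer in $G_W$, take the corresponding horosphere or the ordinary part of $E_p$. Otherwise $p\in\Omega_W$, because $p$ is not conical, and we take a small disc about $p$. In this last case $\cT_p\ne\{W\}$, so $p$ belongs to a member of $W$. There are thus finitely many orbits of these surfaces, and they project to disjoint compact subsurfaces of $\partial Y_W$.

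Let $A\in W$ have finite stabilizer. By Lemma~\ref{lem:Tree}(2), each end $p$ of $e_A$ is parabolic. Suppose $p\notin\Omega_W$. The translates of $e_A$ form a null family and all meet the limit set, so only finitely many meet a given compact subset of $\Omega_W$. Hence the end of $e_A$ at $p$ projects to a proper ray in $\Omega_W/H_W$. This surface is the interior of a compact subsurface of $\partial Y_W$, so the ray eventually lies in a collar of a boundary circle. A lift of the collar is a strip along some $E_{p'}$, and the closure of this strip in $S_W$ meets the limit set only in $p'$. Therefore $p'=p$.

Finite graphs in surfaces are tame. We may therefore enlarge the surfaces $F_{W,p}$ by collars, and choose the small discs, so that the following holds equivariantly. For $A=\{a,b\}$ with finite stabilizer, the part of $e_A$ outside the surfaces is a single arc from $F_{W,a}$ to $F_{W,b}$. The open arcs with infinite stabilizer miss the surfaces.

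Thicken each arc of the second kind to a strip $R_{W,A}\cong I\times\R$. Thicken and slightly extend each arc of the first kind to a rectangle $R_{W,A}\cong I\times[-2,2]$. We arrange that the rectangle meets the surfaces exactly in $I\times[-2,-1]\subset F_{W,a}$ and $I\times[1,2]\subset F_{W,b}$. The regions $R_{W,A}$ are disjoint and are permuted by $H_W$.

\emph{Gluing.} If $H_A\cong\Z$, let $\tilde Y_A=D^2\times\R$, with $H_A$ acting by translations. If $H_A$ is trivial, let $\tilde Y_A=D^2\times[-2,2]$. In the latter case, the parts of the boundary over $[-2,-1]$ and $[1,2]$ are two discs, which we label $F_{A,a}$ and $F_{A,b}$. Choose disjoint intervals $I_W\subset\partial D^2$, one for each star $W\ni A$. Glue $R_{W,A}$ to $I_W\times\R$ or $I_W\times[-2,2]$, equivariantly and respecting labels. We are free to reflect the factor $I$, so all gluing maps can be made orientation reversing.

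The result is a simply connected $3$--manifold $\tilde Y$, on which $H$ acts freely, cocompactly, and preserving orientation. The quotient $Y$ is irreducible, since it consists of irreducible manifolds glued along discs and incompressible annuli.

Fix a parabolic point $p$. From each $F_{x,p}$ with $x$ a vertex of $\cT_p$, remove the glued rectangle ends, which are notches along its boundary, and take the closure. The resulting simply connected surfaces are glued along arcs in the pattern of $\cT_p$. By Lemma~\ref{lem:Tree}(3), their union $F_p\subseteq\partial\tilde Y$ is nonempty, connected, and simply connected. The $F_p$ are disjoint, and $hF_p=F_{hp}$. So the stabilizer of $F_p$ is $H\cap\Stab(p)$, and the image $F$ of $\bigcup_pF_p$ makes $(Y,F)$ a realization of $(H,\cP_H)$.

If $\cT$ is a point, then $Y=Y_W$ is hyperbolizable. Otherwise $\partial Y\ne\emptyset$, and Proposition~\ref{prop:Pairs} applies.
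\end{proof}

Theorem~\ref{thm:Main} and Proposition~\ref{prop:Pairs}(1) give the following.

\begin{cor}
\label{cor:Conjecture}
If $\partial(G,\cP)$ is a nondegenerate planar continuum without cut points, then $G$ is virtually a geometrically finite Kleinian group, and each $P\in\cP$ is virtually the fundamental group of a compact surface. \qed
\end{cor}

\section{Cut points and disconnected boundaries}
\label{sec:CutPoints}

In this section we remove the connectivity hypotheses when the peripheral subgroups are virtually abelian. We use two known decompositions.

First, $G$ splits relative to $\cP$ as a finite graph of groups with finite edge groups, in which each vertex group is finite, peripheral, or relatively hyperbolic with nondegenerate connected boundary. The translates of these boundaries are the nondegenerate components of $M$ \cite[\S 10]{Bow}.

Second, suppose $M$ is connected. A \emph{block} is a maximal nondegenerate subcontinuum not separated by any cut point of $M$. Cut points are parabolic, and the blocks and cut points form a bipartite tree. The action of $G$ on this tree is cocompact and relative to $\cP$, with infinite edge stabilizers. Each block has no cut points and is the boundary of its stabilizer with the induced peripheral structure \cite[Thms.~1.1 and~1.2]{DH}. The edges at a cut point $p$ correspond to the components of $M\setminus\{p\}$.

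\begin{thm}
\label{thm:LimitSets}
Let $(G,\cP)$ be a nonelementary relatively hyperbolic pair with boundary $M$. Some finite-index subgroup of $G$ is a geometrically finite Kleinian group with limit set equivariantly homeomorphic to $M$ if and only if the following hold.
\begin{enumerate}
\item $M$ embeds in $S^2$.
\item Each $P\in\cP$ is virtually $\Z$ or virtually $\Z^2$.
\item If $p$ is a cut point of a component $M'$ of $M$, then the stabilizers in $\Stab(p)$ of the components of $M'\setminus\{p\}$ are two ended and pairwise commensurable.
\end{enumerate}
\end{thm}

\begin{proof}
Conditions (1) and (2) are clearly necessary. The necessity of (3) is essentially \cite[Lem.~6.3]{HWb}. Put $p=\infty$. The components of $M'\setminus\{p\}$ are disjoint path-connected subsets of $\C$, each invariant under a nontrivial translation. A component invariant under a translation contains a path that is periodic in that direction, and periodic paths in independent directions intersect. There are at least two components, so all these translations are parallel.

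Conversely, assume (1)--(3), and suppose first that $M$ is connected. By Theorem~\ref{thm:Main}, each block stabilizer has a finite-index normal subgroup realized by a pair $(Y_B,F_B)$. By (3), the cut points in $B$ correspond to lifts of annuli of $F_B$. Apply Lemma~\ref{lem:Cover} to the cut point tree, using the cores of these annuli. This gives a subgroup $H$, and we replace each $(Y_B,F_B)$ by its cover with fundamental group $H_B$.

For a cut point $p$, let $Y_p$ be $D^2\times S^1$ or $T^2\times[0,1]$, according to the rank of $H_p$. All edges at $p$ have the same stabilizer in $H$, a cyclic direct summand of $H_p$. Choose disjoint parallel annuli representing it, one for each $H_p$--orbit of edges, in $\partial D^2\times S^1$ or in $T^2\times\{0\}$. Let $F_p$ be one more parallel annulus in the first case, and $T^2\times\{1\}$ in the second. Glue the chosen annuli to the corresponding annuli of the $F_B$, reflecting across the cores where necessary to reverse orientation. The resulting manifold, together with the $F_p$ and the unused components of the $F_B$, realizes $(H,\cP_H)$. By Proposition~\ref{prop:Pairs}(1), $H$ is a geometrically finite Kleinian group whose maximal parabolic subgroups are the members of $\cP_H$. Its limit set is therefore $\partial(H,\cP_H)=M$.

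Now let $M$ be disconnected. By (2) and the connected case, each vertex group of the first decomposition has a torsion-free normal subgroup of finite index that is a geometrically finite Kleinian group with the prescribed parabolic subgroups. Each of these has nonempty ordinary set, since a disconnected planar space cannot contain a $2$--sphere. As in the last step of Lemma~\ref{lem:Cover}, some finite-index $H\le G$ is a free product of finitely many conjugates of these subgroups and a free group of finite rank. Represent the free factor as a Schottky group. Klein's combination theorem \cite{Mas} realizes $H$ as a geometrically finite Kleinian group whose parabolic elements are the conjugates of those of the factors. Its maximal parabolic subgroups are again the members of $\cP_H$, so its limit set is $M$.
\end{proof}

\end{document}
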